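\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{enumerate}
\usepackage{titlesec}
\titleformat*{\section}{\large\bfseries}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{propA}{Proposition A}
\numberwithin{equation}{section}

\begin{document}

\title{The strong rank condition and amenability\\ via polynomial interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kropholler and Lorensen proved that a ring strongly graded by a group $G$, with a domain as its base ring, satisfies the strong rank condition exactly when the base ring does and $G$ is amenable. We give a short proof of their theorem. Amenability is obtained by solving an explicit interpolation problem and counting roots of polynomials; this replaces the set systems and generic matrices of Bartholdi's argument. The proof works whenever every homogeneous component contains a regular element, and so it also covers crossed products over arbitrary rings.
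\vspace{12pt}

\noindent {\bf Mathematics Subject Classification (2020)}: Primary: 16W50, 43A07; Secondary: 16P99, 16S35, 20F65.
\vspace{6pt}

\noindent {\bf Keywords}: strong rank condition, graded ring, amenability, interpolation.
\end{abstract}

\vspace{10pt}

The {\it strong rank condition} (SRC) on a ring $R$ requires that no homomorphism of right $R$-modules $R^{n+1}\to R^n$ be injective \cite{lam}. Equivalently, every finite homogeneous linear system over $R$, with coefficients on the left and more unknowns than equations, has a nonzero solution. The analogous condition on left modules is denoted LSRC.

For the group algebra of a group $G$ over a field, SRC is equivalent to the amenability of $G$. That amenability suffices is shown by a counting argument going back to D.~Tamari \cite{tamari}. The converse is the difficult half, and it is due to L.~Bartholdi \cite{bartholdi}. P.~Kropholler and K.~Lorensen \cite{KL} extended the equivalence to graded rings. Recall that a {\it grading} of $R$ by $G$ is an additive decomposition $R=\bigoplus_{g\in G}R_g$ with $R_gR_h\subseteq R_{gh}$ for all $g,h$. It is {\it strong} if these inclusions are equalities, and $R_1$ is called the {\it base ring}. The purpose of this note is to give a simpler proof of the main result of \cite{KL}.

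\begin{thmA}{\rm (Kropholler and Lorensen)} For a ring $R$ that is strongly graded by a group $G$ and whose base ring $R_1$ is a domain, the conditions below are equivalent.
\begin{enumerate}[{\rm (i)}]
\item {\rm (L)SRC} holds for $R$.
\item {\rm (L)SRC} holds for $R_1$, and $G$ is amenable.
\end{enumerate}
\end{thmA}

Call $b\in R$ {\it regular} if $bx\neq0$ and $xb\neq0$ for all nonzero $x\in R$. The hypotheses of Theorem A will serve only to provide a regular element in each $R_g$ (Lemma \ref{regular}). Thus Theorem A is a special case of

\begin{thmB} Conditions {\rm (i)} and {\rm (ii)} are equivalent for every ring $R$ graded by a group $G$ in such a way that each $R_g$ contains a regular element of $R$.
\end{thmB}

Theorem B applies, for instance, to group rings and crossed products whose base rings have zero divisors. Its implication (ii)$\implies$(i) is already contained in \cite[Proposition A]{KL}, and \S 2 is a condensed form of the argument given there.

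Our contribution concerns (i)$\implies$(ii). The only earlier proof known to us is Bartholdi's, as adapted to Theorem A in \cite[\S 3]{KL}. It builds a set system from the cycles of all permutations of a suitable finite subset of $G$ and estimates the overlaps in this system. It then chooses linear maps in general position over an extension field, and proves by a weighted averaging argument that a matrix assembled from them is injective. We need none of these steps. Instead, given regular elements $b_i\in R_{s_i}$, we use SRC to find polynomials $p,q$ of degree at most $N/2$, not both zero, with
$$b_i\,p(\lambda_i)=q(\lambda_i)\qquad (i=1,\dots,N),$$
where the $\lambda_i$ are distinct powers of an indeterminate. Each nonzero homogeneous component of $p$ or $q$ vanishes at no more than half of the $\lambda_i$, and this yields

\begin{propA} Suppose that $R$ is graded by $G$ and satisfies {\rm SRC}, and that each $R_g$ contains a regular element. Then, for any $s_1,\dots,s_N\in G$, not necessarily distinct, there are nonempty finite sets $E,F\subseteq G$ with
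$$\frac1N\sum_{i=1}^N|s_iF\cap E|\ \geq\ \frac12\max\{|E|,|F|\}.$$
\end{propA}

Amenability then follows from the easy half of H.~Kesten's criterion, which we prove in \S 1. The one theorem on amenability that we quote is F\o lner's, and it is needed only for (ii)$\implies$(i).

The count behind Proposition A is borrowed from coding theory. For a group algebra, our equations describe the finitely supported words of a Tanner code \cite{tanner} on a bipartite Cayley graph, with Reed--Solomon codes at the vertices (compare \cite{HJ}). Playing the local weights of a codeword against an eigenvalue of the graph is how M.~Sipser and D.~Spielman \cite{SS} bound the distance of an expander code; see also \cite{zemor}. The passage from a subset of $G$ to a high power of it is likewise a familiar device, used in \cite{bartholdi} and \cite{PS}. What appears to be new is the application of such codes to the strong rank condition.

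\section{Preliminaries on rings and amenability}

All rings have an identity element, and domains are nonzero. If $R$ is graded by $G$ and $x\in R$, then $x_g$ denotes the component of $x$ in $R_g$. The identity of $R$ lies in $R_1$, because its component in $R_1$ acts as a left identity on homogeneous elements and hence on $R$.

The opposite ring of $R$ is graded by $(R^{\rm op})_g:=R_{g^{-1}}$ and has the same regular elements as $R$. Passing to opposite rings interchanges SRC and LSRC, so it suffices to prove Theorem B for SRC. Our first lemma, essentially \cite[Proposition 1.1(vi)]{KL}, reduces Theorem A to Theorem B.

\begin{lemma}\label{regular} Under the hypotheses of Theorem A, each $R_g$ is nonzero, and its nonzero elements are regular in $R$.
\end{lemma}

\begin{proof} For every $g\in G$ we have $1\in R_{g^{-1}}R_g=R_gR_{g^{-1}}$. Hence $R_g\neq0$, and both $R_gx$ and $xR_g$ are nonzero whenever $x\neq0$. Given nonzero $a\in R_g$ and $b\in R_h$, we may therefore choose $a'\in R_{g^{-1}}$ and $b'\in R_{h^{-1}}$ with $a'a\neq0$ and $bb'\neq0$. These two products lie in the domain $R_1$, so $a'abb'\neq0$ and $ab\neq0$. For arbitrary $x\in R$, the homogeneous components of $ax$ and $xa$ are the elements $ax_h$ and $x_ha$. Thus $a$ is regular.
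\end{proof}

Next we record the usual bound on the number of roots of a polynomial.

\begin{lemma}\label{roots} Let $\lambda_1,\dots,\lambda_N$ be central elements of a ring $A$ such that $\lambda_i-\lambda_j$ is regular for $i\neq j$. Then a nonzero polynomial $p\in A[z]$ vanishes at no more than $\deg p$ of the $\lambda_i$.
\end{lemma}

\begin{proof} If $p(\lambda_i)=0$, then $p=(z-\lambda_i)r$ with $\deg r=\deg p-1$. Since $p(\lambda_j)=(\lambda_j-\lambda_i)r(\lambda_j)$, every other root $\lambda_j$ of $p$ is a root of $r$. Now induct on the degree.
\end{proof}

A group is {\it amenable} if it carries a left-invariant, finitely additive probability measure defined on all its subsets. For \S 2 we require

\begin{proposition}\label{folner}{\rm (F\o lner \cite{folner})} If $G$ is amenable, $S\subseteq G$ is finite and $\epsilon>0$, then $|SF|<(1+\epsilon)|F|$ for some nonempty finite set $F\subseteq G$. \qed
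\end{proposition}

For \S 3 we need a sufficient condition for amenability. Let $G$ act isometrically on the real Hilbert space $\ell^2(G)$ by $(s\xi)(g):=\xi(s^{-1}g)$. For a nonempty finite set $S\subseteq G$, define $M_S\xi:=|S|^{-1}\sum_{s\in S}s\xi$. The operator $M_S$ has norm at most $1$.

\begin{lemma}\label{kesten}{\rm (Kesten \cite{kesten}; see also \cite{day})} If $\|M_S\|=1$ for every finite set $S\subseteq G$ containing $1$, then $G$ is amenable.
\end{lemma}

\begin{proof} For a unit vector $\xi$, expanding the inner products gives
$$\sum_{s,s'\in S}\|s\xi-s'\xi\|^2=2|S|^2\bigl(1-\|M_S\xi\|^2\bigr).$$
Given $S\ni1$ and $\epsilon>0$, we can thus choose a unit vector $\xi$ with $\|s\xi-\xi\|<\epsilon$ for all $s\in S$. By the Cauchy--Schwarz inequality, the probability measure $\mu_{S,\epsilon}(X):=\sum_{g\in X}\xi(g)^2$ satisfies
$$|\mu_{S,\epsilon}(s^{-1}X)-\mu_{S,\epsilon}(X)|\leq\|s\xi-\xi\|\,\|s\xi+\xi\|<2\epsilon\qquad(s\in S,\ X\subseteq G).$$
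As $S$ increases and $\epsilon\to0$, these measures have a cluster point in the compact space $[0,1]^{\mathcal P(G)}$. It is a left-invariant, finitely additive probability measure.
\end{proof}

\section{Proof of Theorem B((ii)$\implies$(i))}

\begin{proof}[Proof of Theorem B((ii)$\implies$(i))] Assume (ii), and suppose that $\phi:R^{n+1}\to R^n$ is an embedding of right $R$-modules. For $X\subseteq G$, put $R_X:=\bigoplus_{g\in X}R_g$. The map $\phi$ is left multiplication by a matrix whose entries lie in $R_S$ for some finite set $S$. Proposition \ref{folner} supplies a finite set $F$ with $n|SF|<(n+1)|F|$.

For each $g\in G$, left multiplication by regular elements of $R_g$ and $R_{g^{-1}}$ gives embeddings $R_1\hookrightarrow R_g\hookrightarrow R_1$ of right $R_1$-modules. We therefore have right $R_1$-module embeddings
$$R_1^{(n+1)|F|}\hookrightarrow(R_F)^{n+1}\stackrel{\phi}{\hookrightarrow}(R_{SF})^n\hookrightarrow R_1^{n|SF|},$$
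contradicting SRC for $R_1$.
\end{proof}

\begin{remark}\label{laurent}{\rm In particular, if a ring $R$ satisfies SRC, then so does the Laurent polynomial ring $R[t,t^{-1}]$. Indeed, this ring is graded by the infinite cyclic group $\langle t\rangle$, with base ring $R$ and a unit in each component. Proposition \ref{folner} is not needed here, since $F$ can be any sufficiently long interval.}
\end{remark}

\section{Proofs of Proposition A and Theorem B((i)$\implies$(ii))}

\begin{proof}[Proof of Proposition A] The ring $A:=R[t,t^{-1}]$ satisfies SRC by Remark \ref{laurent}. Grade it by $G$, setting $A_g:=R_g[t,t^{-1}]$. The elements $\lambda_i:=t^i$ lie in $A_1$ and are central in $A$. For $i\neq j$, the difference $\lambda_i-\lambda_j$ is regular, as its leading coefficient is $\pm1$. Choose regular elements $b_i\in R_{s_i}$; these remain regular in $A$.

Put $d:=\lfloor N/2\rfloor$, and consider the equations
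\begin{equation}\label{interp}
b_i\,p(\lambda_i)=q(\lambda_i)\qquad(i=1,\dots,N)
\end{equation}
for polynomials $p=\sum_{k=0}^dx_kz^k$ and $q=\sum_{k=0}^dy_kz^k$ in $A[z]$. Written as $\sum_k(b_i\lambda_i^kx_k-\lambda_i^ky_k)=0$, they form a system of $N$ homogeneous linear equations in $2d+2>N$ unknowns. By SRC, there is a solution $(p,q)\neq(0,0)$.

Write $p=\sum_gp_g$ and $q=\sum_gq_g$, where $p_g$ and $q_g$ have coefficients in $A_g$. The sets
$$F:=\{g\in G:p_g\neq0\},\qquad E:=\{h\in G:q_h\neq0\}$$
are finite and not both empty. Taking components in $A_{s_ig}$ in \eqref{interp} gives $b_i\,p_g(\lambda_i)=q_{s_ig}(\lambda_i)$. As $b_i$ is regular, we obtain two descriptions of the same set of pairs:
$$\Omega:=\{(i,g):p_g(\lambda_i)\neq0\}=\{(i,s_i^{-1}h):q_h(\lambda_i)\neq0\}.$$
By Lemma \ref{roots}, each nonzero $p_g$ or $q_h$ takes a nonzero value at no fewer than $N-d\geq N/2$ of the $\lambda_i$. The first description therefore gives $|\Omega|\geq N|F|/2$, and the second gives $|\Omega|\geq N|E|/2$. Moreover, $(i,g)\in\Omega$ implies $s_ig\in s_iF\cap E$. Hence
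$$\sum_{i=1}^N|s_iF\cap E|\ \geq\ |\Omega|\ \geq\ \frac N2\max\{|E|,|F|\}\ >\ 0,$$
which also shows that $E$ and $F$ are both nonempty.
\end{proof}

We can now complete the proof of Theorem B, and with it that of Theorem A.

\begin{proof}[Proof of Theorem B((i)$\implies$(ii))] Assume that $R$ satisfies SRC. A homogeneous linear system over $R_1$ with more unknowns than equations then has a nonzero solution vector $x$ over $R$. Since the coefficients lie in $R_1$, every homogeneous component $x_g$ of this vector is a solution too. Multiplying a nonzero $x_g$ on the right by a regular element of $R_{g^{-1}}$, we get a nonzero solution over $R_1$. Thus $R_1$ satisfies SRC.

Now let $S\subseteq G$ be a finite set containing $1$, and let $k\geq1$. Take $s_1,\dots,s_N$ to be the $N=|S|^k$ products of $k$ elements of $S$, listed with repetitions, so that $M_S^k\xi=N^{-1}\sum_is_i\xi$. Let $E,F$ be as in Proposition A, with characteristic functions $\chi_E,\chi_F$. Then
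$$\|M_S\|^k\sqrt{|E||F|}\ \geq\ \langle M_S^k\chi_F,\chi_E\rangle\ =\ \frac1N\sum_{i=1}^N|s_iF\cap E|\ \geq\ \frac12\sqrt{|E||F|}.$$
So $\|M_S\|^k\geq1/2$ for every $k$, which forces $\|M_S\|=1$. By Lemma \ref{kesten}, $G$ is amenable.
\end{proof}

The indeterminate $t$ was adjoined only to supply central elements of the base ring with regular differences. In an integral group ring the integers will do, and the failure of SRC is then witnessed by a formula.

\begin{example}{\rm Let $G$ be nonamenable. By Lemma \ref{kesten}, there are $S$ and $k$ with $\|M_S\|^k<1/2$. Let $s_1,\dots,s_N$ be as in the last proof, and put $d:=\lfloor N/2\rfloor$. Identify $(\mathbb ZG)^{2d+2}$ with the pairs of polynomials over $\mathbb ZG$ of degree at most $d$. Then
$$(\mathbb ZG)^{2d+2}\longrightarrow(\mathbb ZG)^N,\qquad(p,q)\longmapsto\bigl(s_i\,p(i)-q(i)\bigr)_{i=1}^N$$
is an embedding of right $\mathbb ZG$-modules. Indeed, a nonzero element of its kernel would solve \eqref{interp} with $A=\mathbb ZG$, $b_i=s_i$ and $\lambda_i=i$, and the two proofs above would give $\|M_S\|^k\geq1/2$.}
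\end{example}

\end{document}
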